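\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sog}{\mathcal{SO}_{\gamma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
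\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal bounds for stable orbital integrals]{Optimal bounds for stable orbital integrals of classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the maximum of the stable orbital integral of the unit element, in the geometric normalization, for $\mathfrak{gl}_n$ and $\mathfrak{u}_{2n}$ over any non-Archimedean local field, and for the split symplectic and orthogonal Lie algebras in odd residue characteristic. The main step is a doubling inequality, which bounds the square of a stable orbital integral of a classical Lie algebra by an orbital integral of a general linear one. For $\mathfrak{gl}_n$ we also replace the lower bound of Cho, Kang and Lee by a bound that is attained for all values of the parameters.

As applications, we compute the second leading term for $\mathfrak{gl}_n$, $\mathfrak{u}_n$ and $\mathfrak{sp}_{2n}$, with an error that is uniform in the element, and we decide the conjectures of Cho, Kang and Lee on leading terms. For $\mathfrak{sp}_{2n}$ over a $2$-adic field we obtain only the lower bound.
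\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The stable orbital integral of the unit element measures the set of integral matrices with a given characteristic polynomial. Cho, Kang and Lee \cite{CKL} bounded it from below for $\gl_n$, $\mathfrak u_n$ and $\mathfrak{sp}_{2n}$, and conjectured that the leading terms of their bounds are correct. In this paper we bound it from both sides.

\subsection{Background}
The following notations are in force throughout:
\[
\left\{
\begin{array}{l}
\textit{$F$ is a non-Archimedean local field, with integers $\mfo$ and uniformizer $\pi$};\\
\textit{$\kappa$ is the residue field, $p$ is its characteristic, $q=\#\kappa$, and $t=q^{-1}$};\\
\textit{$E$ is the unramified quadratic extension of $F$};\\
\textit{$G$ is $\GL_n$, or the group $\U_n$, $\Sp_{2n}$ or $\SO_N$ of a unimodular lattice};\\
\textit{$\mathfrak g=\mathrm{Lie}(G)$, and $\gamma\in\mathfrak g(\mfo)$ has separable characteristic polynomial $\chi_\gamma(x)$}.
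\end{array}\right.
\]
Orthogonal groups are considered only for odd $p$. As in \cite{FLN,CKL}, $\sog$ is the volume of the set of $\mfo$-points in the fiber of the Chevalley morphism through $\gamma$, for the quotient of the standard volume forms. We write
\[
\sog=\frac{\#G(\kappa)}{q^{\dim G}}\cdot Z_\gamma .
\]
The element $\gamma$ is \emph{topologically nilpotent} if $\chi_\gamma$ reduces to a power of $x$. Its \emph{multiplicity} is then the largest $m$ with $\chi_\gamma\in(\pi,x)^m$.

Suppose that $char(F)$ is $0$ or $>n$. For an elliptic, topologically nilpotent $\gamma\in\gl_n(\mfo)$ with $n\geq4$, the main theorem \cite[Theorem 1.6]{CKL} gives
\begin{equation}\label{eq:ckl}
(1-t)Z_\gamma\geq 1+2t+\cdots+2t^{\lfloor d/2\rfloor-1}+\varepsilon t^{\lfloor d/2\rfloor}.
\end{equation}
Here $d\geq2$ is the order of $\det\gamma$ after a suitable translation, and $\varepsilon\in\{1,2\}$. For topologically nilpotent $\gamma$ with $\chi_\gamma$ irreducible, \cite[Theorem 1.10]{CKL} gives $Z_\gamma\geq(1+t)^{-1}$ for $\mathfrak u_n$ and $Z_\gamma\geq1$ for $\mathfrak{sp}_{2n}$.

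\subsection{Main results of Part 1: for \texorpdfstring{$\gl_n$}{gl(n)}}
For positive integers $n,d$ put $s_i=\lfloor id/n\rfloor-\lfloor (i-1)d/n\rfloor$ and
\[
C_{n,d}(t)=\sum_\alpha t^{\alpha_1+\cdots+\alpha_n},
\]
where $\alpha$ runs over the maps $\Z/n\Z\to\Z_{\geq0}$ with $\alpha_i\leq\alpha_{i-1}+s_i$ for all $i$. This is a polynomial divided by $1-t^{\gcd(n,d)}$ (Lemma \ref{lem:C}).

\begin{theorem}[Section \ref{sec:gl}]\label{thm:A}
Let $F$ be arbitrary. Suppose that all eigenvalues of $\gamma\in\gl_n(\mfo)$ have order $d/n>0$, and put $k=\gcd(n,d)$. Then
\[
C_{n,d}(t)\leq Z_\gamma\leq C_{n/k,d/k}(t)^k .
\]
For every $F$, $n$ and $d$ both bounds are attained, the lower one by an elliptic element.
\end{theorem}

Thus $C_{n,d}(t)$ is the best possible bound in the situation of \eqref{eq:ckl}. As in \cite{CKL}, one gets a bound for arbitrary $\gamma$ by multiplying over the irreducible factors of $\chi_\gamma$.

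\begin{theorem}[Section \ref{sec:gl}]\label{thm:B}
Let $F$ be arbitrary and $\gamma\in\gl_n(\mfo)$.
\begin{enumerate}
\item If $\gamma$ is topologically nilpotent of multiplicity $m$, then
\[
1+mt\leq C_{m,m}(t)\leq Z_\gamma\leq(1-t)^{-m}.
\]
\item We have $Z_\gamma\leq(1-t)^{-n}$, with equality if and only if all eigenvalues of $\gamma$ lie in $F$.
\end{enumerate}
\end{theorem}

\subsection{Main results of Part 2: for the other classical Lie algebras}
Let $\widetilde\gamma$ be $\gamma$ viewed in $\gl_n(\mfo_E)$ if $\mathfrak g=\mathfrak u_n$. If $\mathfrak g$ is $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n+1}$ or $\mathfrak{so}_{2n}$, let $\widetilde\gamma$ be an element of $\gl_{2n}(\mfo)$ whose eigenvalues are the nonzero eigenvalues of $\gamma$.

\begin{theorem}[Section \ref{sec:doubling}]\label{thm:C}
Let $\mathfrak g=\mathfrak u_n$ with $F$ arbitrary, or let $\mathfrak g$ be symplectic or orthogonal with $p$ odd. Then
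\[
Z_\gamma^2\leq Z_{\widetilde\gamma}.
\]
\end{theorem}

\begin{corollary}[Section \ref{sec:doubling}]\label{cor:max}
Let $G$ be $\GL_n$ or $\U_{2n}$ with $F$ arbitrary, or $\Sp_{2n}$ or split $\SO_N$ with $p$ odd. Let $\mathcal B$ be its flag variety. Then
\[
\max_\gamma\ \sog=\frac{\#\mathcal B(\kappa)}{q^{\dim\mathcal B}} .
\]
If $G$ is split, the maximum is attained exactly when all eigenvalues of $\gamma$ lie in $F$.
\end{corollary}

The next theorem goes one term beyond \cite[Theorem 1.10]{CKL}, and it has no hypothesis on the factorization of $\chi_\gamma$.

\begin{theorem}[Section \ref{sec:second}]\label{thm:D}
Let $\gamma$ be topologically nilpotent of multiplicity $m$, and let $e\in\{0,1\}$ be the remainder of $m$ modulo $2$.
\begin{enumerate}
\item For $\mathfrak u_n$ and any $F$, we have $|Z_\gamma-(1-et)|\leq(1-t)^{-m}-1-mt$.
\item For $\mathfrak{sp}_{2n}$ and any $F$, we have $Z_\gamma\geq\max\{1,\ 1+\lfloor m/2\rfloor t-m^2t^2\}$.
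\item For $\mathfrak{sp}_{2n}$ and odd $p$, we have $Z_\gamma^2\leq(1-t)^{-m}-et(1-t)(1-mt)$.
\end{enumerate}
\end{theorem}

In summary, for topologically nilpotent $\gamma$,
\begin{equation}\label{eq:second}
Z_\gamma=\begin{cases}
1+mq^{-1}+O(q^{-2})&\textit{for $\gl_n$};\\
1-eq^{-1}+O(q^{-2})&\textit{for $\mathfrak u_n$};\\
1+\lfloor m/2\rfloor q^{-1}+O(q^{-2})&\textit{for $\mathfrak{sp}_{2n}$ with $p$ odd}.
\end{cases}
\end{equation}
The implied constants depend only on $m$. In these three cases every $Z_\gamma$ is a product of such terms over unramified extensions of $F$ (Section \ref{sec:red}).

\subsection{The conjectures of Cho, Kang and Lee}
In the situation of \eqref{eq:ckl}, \cite[Conjecture 1.12]{CKL} predicts that $(1-t)Z_\gamma=1+\alpha t+O(t^2)$ with $\alpha=\min(3,d)-1$. For $\mathfrak u_n$ and $\mathfrak{sp}_{2n}$, \cite[Conjecture 1.13]{CKL} predicts that the lower bound has the correct first term, and it repeats Conjecture 1.12 for the general linear factors of the parabolic descent.

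\begin{corollary}[Section \ref{sec:second}]\label{cor:conj}
Conjecture 1.12 of \cite{CKL} is false for every $n\geq4$. The correct coefficient is $\alpha=\min(n,d)-1$, in every characteristic. With the general linear factors corrected in this way, Conjecture 1.13 holds for $\mathfrak u_n$, and for $\mathfrak{sp}_{2n}$ when $p$ is odd. All implied constants depend only on $n$.
\end{corollary}

\subsection{Comparison with earlier work}
Yun \cite{Yun13} expressed $Z_\gamma$ for $\gl_n$ as a zeta value, and gave an upper bound whose second coefficient grows with the Serre invariant. Cai and Cui \cite{CC} proved the unitary analogue of his formula over $p$-adic fields; it is \eqref{eq:unitary} below.

For tamely ramified elements of $\gl_n$, Kivinen and Tsai \cite{KT} obtained an exact formula, building on Waldspurger \cite{Wal91}, and they applied it to bounds. Up to normalization, the symmetric function and the Dyck path operator of Part 1 are theirs, and the tame case of Theorems \ref{thm:A} and \ref{thm:B} can be deduced from their formula. Oblomkov \cite{Obl} removed tameness for rational branches in equal characteristic, using the cocenter of the affine Hecke algebra. We need one step of this recursion over an arbitrary $F$. We prove it directly, with a stratification modeled on that of Goresky, Kottwitz and MacPherson \cite{GKM}. The coefficient $m-1$ agrees with Rego's count of the boundary components of a compactified Jacobian \cite{Reg}. For $x^n-\pi^d$ with $n,d$ coprime it is already visible in \cite{Pio}.

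Boundedness of $\sog$ in characteristic zero goes back to Harish-Chandra. The uniform estimate $1+O(q^{-1})$ for large $p$ follows from \cite{CGH}. In positive characteristic, $L^r$-bounds for finite $r$ are proved in \cite{AAGKSa,AAGKSb}. To our knowledge Theorem \ref{thm:C}, the exact maximum for the unitary, symplectic and orthogonal groups, and Theorem \ref{thm:D} are new even for large $p$. Theorem \ref{thm:C} and parts (1) and (3) of Theorem \ref{thm:D} rest on known fundamental lemmas.

\subsection{What remains open}
We do not prove an upper bound for $\mathfrak{sp}_{2n}$ over $2$-adic fields. For odd $n$ we obtain $Z_\gamma\leq(1-t^2)^{-n/2}$ for $\mathfrak u_n$, but we do not find the maximum. It is natural to ask whether Corollary \ref{cor:max} holds for the split exceptional groups, where doubling is not available.

\subsection{Organizations}
Part 1 treats $\gl_n$. Section \ref{sec:mass} refines $Z_\gamma$ to a symmetric function, Section \ref{sec:strat} follows it through a weighted blow-up, and Section \ref{sec:gl} deduces the bounds. Part 2 treats the other groups. After the reductions of Section \ref{sec:red}, we prove the doubling inequality in Section \ref{sec:doubling} and compute the second leading terms in Section \ref{sec:second}.

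\part{Optimal bounds for \texorpdfstring{$\gl_n$}{gl(n)}}

\section*{Notations}
\begin{itemize}
\item $A$ denotes a complete regular local ring of dimension two whose residue field is a finite extension of $\kappa$. A \emph{planar order} is a finite product $R$ of rings $A/(f)$, with $f$ a squarefree nonunit. An example is $\mfo[x]/(f)$ with $f$ monic and squarefree.
\item $K$ is the total ring of fractions of $R$, and $\mfo_K$ is its maximal order. We give $K$ the Haar measure $du$ with $\vol(R)=1$, and $|u|$ is the modulus of $u\in K^\times$. For a finite $R$-module $N$ we put $\ell(N)=\log_q\#N$.
\item A \emph{lattice} is a finitely generated $R$-submodule $M$ that spans $K$. Its \emph{mass} $w(M)$ is the inverse of the volume of $\mathrm{Aut}(M)\subset K^\times$ for $du/|u|$. The sum $\sum_{[M]}$ runs over the finitely many lattices modulo $K^\times$.
\item $\Lambda=\bigoplus\Lambda_k$ is the ring of real symmetric functions in $\xi_1,\xi_2,\ldots$, with complete symmetric functions $\bh_j$ and power sums $\bp_j$. An element is \emph{$\bh$-positive} (resp.\ \emph{$\bp$-positive}) if it is a nonnegative combination of monomials in the $\bh_j$ (resp.\ $\bp_j$). The first property implies the second \cite[I.2]{Mac}.
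\item The homomorphisms $\ev,\rho:\Lambda\to\mathbb R$ are given by $\ev(\bp_j)=1$ and $\rho(\bp_j)=1-t^j$. Thus $\ev(\bh_j)=1$ and $\rho(\bh_j)=1-t$ for $j\geq1$.
\end{itemize}

\section{Stable orbital integral}\label{sec:mass}

\subsection{Measure}
Put $\zeta(R)=\sum_{[M]}w(M)$. The lattices isomorphic to $M$ that contain $1$ are the $u^{-1}M$ with $u\in M\cap K^\times$. Hence
\begin{equation}\label{eq:mass}
\sum_{M'\cong M,\ 1\in M'}[M':R]^{-1}=w(M)\int_M\frac{|u|}{\vol(M)}\,\frac{du}{|u|}=w(M).
\end{equation}
Since $R$ is Gorenstein, the duality $M'\mapsto(R:M')$ gives $\zeta(R)=\sum_I[R:I]^{-1}$, summed over the ideals of finite index. The next lemma is essentially due to Yun \cite{Yun13}.

\begin{lemma}\label{lem:dict}
Let $f\in\mfo[x]$ be monic and separable of degree $n$, let $R=\mfo[x]/(f)$, and let $\Theta$ be a function on isomorphism classes of lattices. The integral of $\Theta(\mfo^n,X)$ over $\{X\in\gl_n(\mfo)\mid\chi_X=f\}$ equals $\vol(\GL_n(\mfo))\sum_{[M]}w(M)\Theta(M)$. In particular $Z_\gamma=\zeta(\mfo[x]/(\chi_\gamma))$.
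\end{lemma}
\begin{proof}
Let $X_f$ be the companion matrix. The map $(f,g)\mapsto(gX_fg^{-1},ge_1)$ is an isomorphism of $\mfo$-schemes from $\mathbb A^n\times\GL_n$ onto the scheme of pairs $(X,v)$ with $v$ cyclic. So it pulls $dX\,dv$ back to $\det(g)^j\,df\,d^\times g$ up to a unit, and scaling $v$ shows that $j=1$. The pair is integral exactly when $M=g^{-1}\mfo^n$ is an $R$-lattice containing $1$, and then $|\det g|=[M:R]^{-1}$. Now apply \eqref{eq:mass}.
\end{proof}

\subsection{A symmetric function}
Let $x\in R$ be a non-zero-divisor such that $R/xR$ is a principal ideal ring. For a finite $R/xR$-module $N$ put
\[
\Fl(N)=\sum_{N=N_0\supset N_1\supset\cdots}\ \prod_{i\geq1}\xi_i^{\ell(N_{i-1}/N_i)},
\qquad
V_x(R)=\sum_{[M]}w(M)\Fl(M/xM),
\]
where the chains of submodules end in $0$. These functions are symmetric because the Hall algebra is commutative \cite[II.2]{Mac}. We have $\ev(V_x(R))=\zeta(R)$.

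\begin{lemma}\label{lem:rho}
If $x$ lies in the Jacobson radical of $R$, then $\rho(V_x(R))=1$.
\end{lemma}
\begin{proof}
The coproduct of $\Fl(N)$ is $\sum_{N'\subset N}\Fl(N/N')\otimes\Fl(N')$. Applying $\bp_j\mapsto t^j$ to the first factor and $\rho$ to the second gives $1=\sum_{N'}[N:N']^{-1}\rho(\Fl(N'))$. By induction, $\rho(\Fl(N))$ is the proportion of elements of $N$ that generate $N$. For $N=M/xM$ this is $\vol(R^\times)=w(R)^{-1}$ if $M\cong R$, and $0$ otherwise.
\end{proof}

\subsection{Parabolic descent}
Fix $r$ at least as large as all degrees that occur, and use the variables $\xi_1,\ldots,\xi_r$. A \emph{chain} is a sequence of lattices $L_0\supset\cdots\supset L_r=xL_0$, and its monomial is $\xi^L=\prod\xi_i^{\ell(L_{i-1}/L_i)}$. Then $V_x(R)$ is the sum of $\xi^L$ over the chains modulo $K^\times$, each weighted by the inverse volume of its stabilizer.

\begin{lemma}\label{lem:mult}
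If $f_1,f_2\in\mfo[x]$ are monic and $f_1f_2$ is squarefree, then
\[
V_\pi(\mfo[x]/(f_1f_2))=V_\pi(\mfo[x]/(f_1))\,V_\pi(\mfo[x]/(f_2)).
\]
In particular $\zeta(\mfo[x]/(f))$ is multiplicative in $f$.
\end{lemma}
\begin{proof}
A $\pi$-periodic chain in $K=K_1\times K_2$ has an intersection with $K_1$ and an image in $K_2$, and its monomial is the product of their monomials. Fix these two chains. The periodic chains of $\mfo$-lattices that induce them are parametrized by $\Hom_F(K_2,K_1)$ modulo the $\mfo$-lattice of maps that respect the two chains. The $x$-stable ones form the kernel of $\ad x$ on this quotient, which has $|\Res(f_1,f_2)|^{-1}$ elements. The measure on $K^\times$ is $|\Res(f_1,f_2)|^{-1}$ times the product measure, so the two factors cancel.
\end{proof}

\section{Reductions and stratification}\label{sec:strat}

\subsection{Reduction by a weighted blow-up}
Let $A$ have residue field $\kappa$ and regular parameters $x,y$. Let $a,b$ be coprime positive integers. Filter $A$ by the monomial valuation in which $x$ has weight $a$ and $y$ has weight $b$, so that $\gr A=\kappa[\bar x,\bar y]$. A squarefree $f\in A$ is of \emph{type} $(a,b,k)$ if its initial form is
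\[
\bar x^{kb}P(\bar y^a/\bar x^b),\qquad \deg P=k\geq1,\quad P(0)\neq0 .
\]
An irreducible $f$ prime to $xy$ has a type, since its Newton polygon has a single edge.

Let $f$ be of type $(a,b,k)$ and $R=A/(f)$. Choose integers with $ai_0+bj_0=1$, and put
\[
u=x^{i_0}y^{j_0},\qquad z=y^a/x^b,\qquad R'=R[u,z^{\pm1}]\subset K.
\]
Then $x=u^az^{-j_0}$ and $y=u^bz^{i_0}$.

\begin{lemma}\label{lem:blow}
The ring $R'$ is a planar order, $u$ is a regular parameter at each of its points, and $R'/uR'=\kappa[z]/(P)$. The index $[R':R]$ depends only on $q,a,b,k$, and it exceeds $1$ if $k\geq2$.
\end{lemma}
\begin{proof}
Let $A'=A[u,z^{\pm1}]$ and $f'=f/u^{kab}\in A'$. We have $A'/uA'=\kappa[z^{\pm1}]$, so $A'$ is regular along $u=0$, and $f'$ reduces to $P(z)$ times a unit. Hence $u$ is not a zero-divisor in $A'/(f')$, and $A'/(f')=R'$. In each field factor of $K$, the equation $f=0$ forces $\ord x:\ord y=a:b$. So $z\in\mfo_K^\times$ and $u$ lies in the radical of $\mfo_K$. Thus $R'$ is finite over $R$, and the first assertion follows.

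The ring $\gr R=\kappa[\bar x,\bar y]/(\bar x^{kb}P)$ injects into $\gr R'=(\kappa[z]/(P))[u]$, so the index can be read from the two Hilbert series. Finally, the image of $R$ in $R'/uR'$ is $\kappa$, so $R\neq R'$ if $k\geq2$.
\end{proof}

\begin{proposition}\label{prop:transfer}
There is a linear map $\Phi:\Lambda_k\to\Lambda_{ka}$, depending only on $\kappa,a,b,k$, such that $V_x(R)=\Phi(V_u(R'))$ for all $A$ and all $f$ of type $(a,b,k)$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Stratification}
Let $W$ be a finite dimensional $\kappa$-vector space and $g\in\GL(W)$. The space $\overline W=W[u^{\pm1}]$ is a graded $\kappa[\bar x^{\pm1},\bar y^{\pm1}]$-module through $\bar x=u^ag^{-j_0}$ and $\bar y=u^bg^{i_0}$. A \emph{graded chain} $\bar L$ is a sequence of graded $\kappa[\bar x]$-submodules
\[
W[u]\supset\bar L_0\supset\cdots\supset\bar L_r=\bar x\bar L_0
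\]
of finite codimension in $W[u]$. We use the following terms:
\[
\left\{
\begin{array}{l}
\textit{the shape of $\bar L$ is the array $h=(\dim(\bar L_i)_j)_{i,j}$};\\
\textit{$\bar L$ is stable if $\bar y\bar L_i\subset\bar L_i$ for all $i$};\\
\textit{$\bar L$ is generating if it is stable and $(\bar L_0)_0$ generates $W$ as a $\kappa[g]$-module}.
\end{array}\right.
\]
A generating chain has $(\bar L_0)_j=\overline W_j$ for $j\geq(\dim W+1)ab$. So only finitely many shapes occur for generating chains.

For graded chains $\bar L'$ in $\overline W'$ and $\bar L''$ in $\overline W''$, let $Q$ be the quotient of $\Hom_{\kappa[\bar x]}(\overline W'',\overline W')$ by the maps that send each $\bar L_i''$ into $\bar L'_i$.

\begin{lemma}\label{lem:surj}
The dimension of $Q_j$ depends only on $j$ and the two shapes, and it is zero for large $j$. If $\bar L''$ is stable and $\bar L'$ is generating, then $\ad\bar y:Q_j\to Q_{j+b}$ is surjective for all $j\geq0$.
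\end{lemma}
\begin{proof}
A graded chain has an adapted basis: a homogeneous $\kappa[\bar x]$-basis of $\bar L_0$ such that each $\bar L_i$ has a basis obtained by multiplying some of its members by $\bar x$. In adapted bases, the maps that respect the chains are spanned by monomial maps $e''\mapsto\bar x^ce'$. This proves the first assertion. Moreover, if such a monomial does not send $\bar L''$ into $\bar L'$, then the opposite monomial $e'\mapsto\bar x^{-c}e''$ sends $\bar L'$ into $\bar L''$.

Under the trace pairing, a linear form on $Q_{j+b}$ that kills the image of $\ad\bar y$ is therefore a $\kappa[\bar x,\bar y]$-linear map $S:\overline W'\to\overline W''$ of degree $-j-b<0$ with $S\bar L'_0\subset\bar L''_0$. As $\bar L_0''$ vanishes in negative degrees, $S$ kills $(\bar L_0')_0$. This space generates $\overline W'$ over $\kappa[\bar x^{\pm1},\bar y^{\pm1}]$, so $S=0$.
\end{proof}

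Now fix an $R'$-lattice $M$ and filter $K$ by the $u^jM$. Then $\gr K=\overline W$ with $W=M/uM$ and $g=z$. By Nakayama's lemma, a chain $L$ of $R$-lattices satisfies $R'L_0=M$ exactly when $\gr L$ is a generating graded chain. We stratify these chains by $\gr L$.

\begin{lemma}\label{lem:lift}
Let $\bar L$ be generating, and form $Q$ with $\bar L'=\bar L''=\bar L$. The number of chains $L$ with $\gr L=\bar L$ is $q^{\dim Q_1+\cdots+\dim Q_b}$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the ring of $r\times r$ matrices over $A$ that are upper triangular modulo $x$. We regard a chain as the $\mathcal A$-submodule $L_0\oplus\cdots\oplus L_{r-1}$ of $K^r$, and likewise $\bar L\subset\overline W{}^r$. Let $\mathbf K$ be the Rees module of $K^r$ over the Rees ring of $\mathcal A$, with Rees variable $\tau$ of degree $-1$. Thus $\mathbf K/\tau\mathbf K=\overline W{}^r$.

By completeness, the chains with $\gr L=\bar L$ correspond to the compatible systems of graded submodules $\mathbf L_j\subset\mathbf K/\tau^j\mathbf K$ such that $\mathbf L_1=\bar L$ and $\mathbf L_j\cap\tau^i(\mathbf K/\tau^j\mathbf K)=\tau^i\mathbf L_j$ for all $i$. Given $\mathbf L_j$, let $\mathbf L'$ be its preimage in $\mathbf K/\tau^{j+1}\mathbf K$. The choices of $\mathbf L_{j+1}$ are the splittings of the exact sequence of graded $\gr\mathcal A$-modules
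\[
0\to\tau^j(\overline W{}^r/\bar L)\to\mathbf L'/\tau\mathbf L'\to\bar L\to0 .
\]
They are governed by the parts of degree $j$ of $\Hom(\bar L,\overline W{}^r/\bar L)$ and $\Ext^1(\bar L,\overline W{}^r/\bar L)$.

We have $\gr\mathcal A=\mathcal H[\bar y]$, where $\mathcal H$ consists of the matrices over $\kappa[\bar x]$ that are upper triangular modulo $\bar x$. An adapted basis shows that $\bar L$ is projective over $\mathcal H$ and that $\Hom_{\mathcal H}(\bar L,\overline W{}^r/\bar L)=Q$. The two groups are therefore the kernel and the cokernel of $\ad\bar y:Q_j\to Q_{j+b}$. By Lemma \ref{lem:surj} there are $q^{\dim Q_j-\dim Q_{j+b}}$ choices of $\mathbf L_{j+1}$. Multiply over $j\geq1$.
\end{proof}

\subsection{Counting the strata}
Let $N_h(g)$ and $N_h^{\mathrm{gen}}(g)$ be the numbers of stable and of generating graded chains of shape $h$. Let $\mathcal U_k$ be the space of functions on $\GL_k(\kappa)$ spanned by the coefficients of $\Fl(W,g)$, that is, by the numbers of $g$-stable partial flags of given dimensions. By \cite{Ste}, $\mathcal U_k$ is also spanned by the irreducible characters that occur in the functions on flag varieties.

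\begin{lemma}\label{lem:unip}
The functions $N_h$ and $N_h^{\mathrm{gen}}$ lie in $\mathcal U_k$, where $k=\dim W$.
\end{lemma}
\begin{proof}
Identify $\overline W_{j+a}$ with $\overline W_j$ through $\bar x$, and $\overline W_{cb}$ with $W$ through $\bar y^c$ for $0\leq c<a$. A graded chain of shape $h$ becomes a sequence $F_0,\ldots,F_{a-1}$ of partial flags in $W$ of prescribed dimensions. Since $\bar y^a=\bar x^bg$, stability is a condition on the relative position of each of the pairs $(F_0,F_1),\ldots,(F_{a-2},F_{a-1})$ and $(gF_{a-1},F_0)$. Hence $N_h(g)=\Tr(gT)$, where $T$ is a $\GL(W)$-equivariant operator on the functions on a partial flag variety, independent of $g$. So $N_h\in\mathcal U_k$.

For $N_h^{\mathrm{gen}}$ we use induction on $k$. We may assume that the shape has $(\bar L_0)_0\neq0$. Given a stable $\bar L$, let $W'$ be the $\kappa[g]$-span of $(\bar L_0)_0$ and let $W''=W/W'$. The intersection $\bar L'$ with $\overline W'$ is generating. The image $\bar L''$ in $\overline W''$ is stable and vanishes in degree $0$.

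Conversely, fix such data. The graded chains that induce them are the $\bar L'\oplus\sigma(\bar L'')$, where $\sigma$ is a graded $\kappa[\bar x]$-linear section of $\overline W\to\overline W''$. They form a torsor under $Q_0$, and stability is an affine equation whose linear part is $\ad\bar y:Q_0\to Q_b$. By Lemma \ref{lem:surj} it has $q^{c(h',h'')}$ solutions, where $c(h',h'')=\dim Q_0-\dim Q_b$. Thus
\[
N_h(g)=\sum_{h'+h''=h}q^{c(h',h'')}\sum_{W'=gW'}N_{h'}^{\mathrm{gen}}(g|_{W'})\,N_{h''}(g|_{W/W'}),
\]
where $h''$ vanishes in degree $0$. The term $h'=h$ is $N_h^{\mathrm{gen}}(g)$. In every other term, both factors are combinations of flag counts by induction, so the inner sum is one as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
The map $L\mapsto R'L_0$ commutes with $K^\times$. Writing $w'$ for the mass with respect to $R'$, we get
\[
V_x(R)=[R':R]^{-1}\sum_{[M]}w'(M)\sum_{R'L_0=M}\xi^L ,
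\]
where $M$ runs over $R'$-lattices. The monomial $\xi^L$ depends only on the shape of $\gr L$. By Lemmas \ref{lem:lift} and \ref{lem:unip}, the inner sum is a linear function of $\Fl(M/uM)$, and this function depends only on $\kappa,a,b,k$.
\end{proof}

\subsection{Formula for \texorpdfstring{$\Phi$}{Phi}}
Let $\mu\in\Z_{\geq0}^{kb}$ have sum $ka$, and put $\alpha_i=\lfloor ia/b\rfloor-(\mu_1+\cdots+\mu_i)$. We call $\mu$ a \emph{Dyck path} if all $\alpha_i\geq0$. Let $\bh_\mu=\prod\bh_{\mu_i}$ and
\[
D_k=\sum_{\mu\ \mathrm{Dyck}}t^{\alpha_1+\cdots+\alpha_{kb}}\,\bh_\mu .
\]

\begin{proposition}\label{prop:dyck}
The maps $\Phi$ form a ring homomorphism $\Lambda\to\Lambda$, and $\Phi(\bh_k)=D_k$.
\end{proposition}
\begin{proof}
Since $\Phi$ does not depend on $A$, we take $\mfo=\kappa[[\pi]]$, $A=\mfo[[x]]$ and $y=\pi$. Then $R$ and $R'$ are monogenic over $\kappa[[x]]$ and $\kappa[[u]]$ respectively. By Lemma \ref{lem:mult} over these two rings, $V_x(R)$ and $V_u(R')$ are multiplicative in $f$. If $P$ is irreducible of degree $j$, then $R'$ is a discrete valuation ring and $V_u(R')=\bp_j/(1-t^j)$. Products of such $f$ show that $\Phi$ is a ring homomorphism.

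Let $\mathcal P(n,d)$ be the set of monic separable $f\in\mfo[x]$ of degree $n$ whose roots all have order $d/n$. For $(n,d)=(kb,ka)$ these are of type $(a,b,k)$. We will average Proposition \ref{prop:transfer} over them.

\textit{The average of $V_x(R)$.} Put $I(n,d)=\int_{\mathcal P(n,d)}V_x(\mfo[x]/(f))\,df$. By Lemma \ref{lem:dict}, the integral of $V_x$ over all monic $f$ of degree $n$ is
\[
\frac1{\vol(\GL_n(\mfo))}\int_{\gl_n(\mfo)}\Fl(\mathrm{coker}\,X)\,dX=\sum_{M\subset\mfo^n}\frac{\Fl(\mfo^n/M)}{[\mfo^n:M]^{n}}=\prod_{i}\prod_{j=1}^n\frac1{1-t^j\xi_i}.
\]
The last step uses $\sum_{M\subset\mfo^n}\xi^{\ell(\mfo^n/M)}=\prod_{j=0}^{n-1}(1-q^j\xi)^{-1}$. The product equals $\sum_{\mu\in\Z_{\geq0}^n}t^{\sum j\mu_j}\bh_\mu$.

Now factor $f$ along its Newton polygon, with factors in $\mathcal P(n_i,d_i)$ and $d_1/n_1>d_2/n_2>\cdots$. The Jacobian of multiplication is the product of the resultants. So the same integral is
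\[
\sum_{(n_i,d_i)}t^{\sum_{i<j}n_id_j}\prod_iI(n_i,d_i).
\]
The sum over $\mu$ splits by the same rule if we cut the graph of $j\mapsto\mu_1+\cdots+\mu_j$ at the vertices of its least concave majorant. By induction on $n$, $I(n,d)$ is the sum of $t^{\sum j\mu_j}\bh_\mu$ over those $\mu$ of sum $d$ with $\mu_1+\cdots+\mu_j\leq jd/n$ for all $j$.

For $(n,d)=(kb,ka)$ this sum is $t^cD_k$, where $c=\sum_{j=1}^n\lceil jd/n\rceil$. The volume of $\mathcal P(n,d)$ is $(1-t)t^c$. So the average of $V_x(R)$ is $D_k/(1-t)$.

\textit{The average of $V_u(R')$.} Apply Lemma \ref{lem:dict} with $\Theta(M)=\Fl(M/uM)$ if $M$ is $R'$-stable, and $\Theta(M)=0$ otherwise. The matrices $X$ that contribute are those that admit a decreasing sequence of $\mfo$-lattices $(M_i)_{i\in\Z}$ with
\[
M_0=\mfo^n,\qquad\pi M_i=M_{i+b},\qquad XM_i=M_{i+a}.
\]
The sequence is unique, since $M_i=u^iM_0$. For a fixed sequence, these $X$ form a coset of its stabilizer, and the stabilizer maps onto $\prod_{i\in\Z/b\Z}\GL(M_i/M_{i+1})$. Hence $z=\pi^aX^{-b}$ is equidistributed in $\GL(M_0/M_1)=\GL_k(\kappa)$. By Burnside's lemma, the mean of $\Fl(W,g)$ over this group is $\bh_k$. So the average of $V_u(R')$ is a multiple of $\bh_k$, and by Lemma \ref{lem:rho} it is $\bh_k/(1-t)$.
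\end{proof}

\section{Application: lower and upper bounds for \texorpdfstring{$\gl_n$}{gl(n)}}\label{sec:gl}
Fix coprime $a,b$ and abbreviate $C_j=C_{jb,ja}(t)$.

\begin{lemma}\label{lem:C}
The function $\Phi(\bp_j)$ is $\bh$-positive, and $\ev(\Phi(\bp_j))=(1-t^j)C_j$. Moreover $C_{i+j}\leq C_iC_j$.
\end{lemma}
\begin{proof}
Cut a Dyck path at the indices $i$ with $b\mid i$ and $\alpha_i=0$. This gives $\sum_kD_kT^k=(1-\Pi(T))^{-1}$, where $\Pi$ is the generating series of the paths that cannot be cut. Since $\sum\bh_kT^k=\exp\sum\bp_jT^j/j$, we get
\[
\sum_{j\geq1}\Phi(\bp_j)T^j=\frac{T\Pi'(T)}{1-\Pi(T)} .
\]
The coefficients are $\bh$-positive. They count cyclic concatenations of such paths with one block of $b$ steps marked. So $\ev(\Phi(\bp_j))$ is the part of the sum $C_j$ in which $\alpha_i=0$ for some $i$ divisible by $b$.

Put $H_i=b\alpha_i+(ia\bmod b)$. The conditions defining $C_j$ become $H_i\geq0$, $H_i\equiv ia\pmod b$ and $H_i\leq H_{i-1}+a$. The part just described is $\min H=0$. The map $(H_i)\mapsto(H_{i-i_0}+1)$ is a bijection from all sequences onto those with $\min H\geq1$, and it raises $\sum\alpha_i$ by $j$. This proves the formula.

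Finally let $\mathcal T_N$ be the product over $i=1,\ldots,b$ of the matrices $(t^{\beta}\mathbf 1_{\beta\leq\alpha+s_i})_{0\leq\alpha,\beta<N}$. Then $C_j=\lim_N\Tr\mathcal T_N^j$. Each factor is a submatrix of a triangular matrix of ones, times a positive diagonal matrix, so all its minors are nonnegative. The same then holds for $\mathcal T_N$, and such a matrix has real nonnegative eigenvalues \cite{GK}. Hence $\Tr\mathcal T_N^{i+j}\leq\Tr\mathcal T_N^i\cdot\Tr\mathcal T_N^j$.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $f\in A$ be irreducible of type $(a,b,k)$, and let $R=A/(f)$. Then $\zeta(R)$ is a convex combination of the products $\prod_iC_{\lambda_i}$, where $\lambda$ runs over the partitions of $k$ whose parts are divisible by the residue degree of $R'$. In particular $C_k\leq\zeta(R)\leq C_1^k$.
\end{proposition}
\begin{proof}
We first claim that $V_x(A/(f))$ is $\bp$-positive for every $A$, every irreducible $f$, and every regular parameter $x$ prime to $f$. Passing from the residue field of $A$ to a subfield of index $l$ only replaces $\bp_j$ by $\bp_{lj}$. So we may assume that the residue field is $\kappa$. Choose $y$ prime to $f$, so that $f$ has a type. By Proposition \ref{prop:transfer} and Lemma \ref{lem:C}, it suffices to show that $V_u(R')$ is $\bp$-positive. If $k=1$, it is $\bp_1/(1-t)$. If $k\geq2$, then $R'$ is a domain strictly larger than $R$, and the claim follows by induction on $[\mfo_K:R]$.

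Applying the claim to $R'$, we can write
\[
V_u(R')=\sum_\lambda c_\lambda\prod_i\frac{\bp_{\lambda_i}}{1-t^{\lambda_i}},\qquad c_\lambda\geq0,
\]
with $\lambda$ as in the statement. Lemma \ref{lem:rho} gives $\sum c_\lambda=1$. Now apply $\ev\circ\Phi$ and Lemma \ref{lem:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $A=\mfo[[x]]$, $y=\pi$, $a=d/k$ and $b=n/k$. The irreducible factors of $\chi_\gamma$ have types $(a,b,k_i)$ with $\sum k_i=k$. The bounds follow from Lemma \ref{lem:mult}, Proposition \ref{prop:convex} and $C_k\leq\prod C_{k_i}$.

If $P$ is irreducible, then so is $f$, and $V_u(R')=\bp_k/(1-t^k)$ gives $\zeta(R)=C_k$. A product of $k$ polynomials of type $(a,b,1)$ gives $C_1^k$. In both cases a small perturbation makes $f$ separable and keeps the initial forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:mult} and \ref{lem:C} we may assume that $f=\chi_\gamma$ is irreducible.

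(1) The tangent cone of $f\in\mfo[[x]]$ is a power of an irreducible form. As $\mathbb P^1(\kappa)$ has at least three points, there are regular parameters for which $f$ has type $(1,1,m)$. Apply Proposition \ref{prop:convex}, and note that $C_{1,1}(t)=(1-t)^{-1}$. The terms with $\sum\alpha_i\leq1$ give $C_{m,m}(t)\geq1+mt$.

(2) For $n=1$ we have equality. Let $n\geq2$. If $R=\mfo[x]/(f)$ has residue degree $l\geq2$, then $R$ is monogenic of rank $n/l$ over the unramified extension of $\mfo$ of degree $l$. So (1) gives $\zeta(R)\leq(1-t^l)^{-n/l}<(1-t)^{-n}$.

If $l=1$, translate $x$ so that $\ord f(0)$ is maximal, and take the type of $f$ with $y=\pi$. Then either $b\geq2$, or $P$ has no root in $\kappa$. In both cases only $C_j$ with $jb\geq2$ occur in Proposition \ref{prop:convex}. These satisfy $C_j<(1-t)^{-jb}$, because some $\alpha\in\Z_{\geq0}^{jb}$ is excluded from the sum.
\end{proof}

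\part{Bounds for \texorpdfstring{$\mathfrak u_n$, $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_N$}{u(n), sp(2n) and so(N)}}

\section*{Notations}
\begin{itemize}
\item We identify $\mathfrak u_n$ with the hermitian matrices, by multiplying by a unit of $\mfo_E$ of trace zero. The monic polynomial $\psi\in\mfo[y]$ of degree $n$ is defined by
\[
\chi_\gamma(x)=\begin{cases}\psi(x)&\textit{for $\U_n$};\\ \psi(x^2)&\textit{for $\Sp_{2n}$ and $\SO_{2n}$};\\ x\psi(x^2)&\textit{for $\SO_{2n+1}$}.\end{cases}
\]
\item We write $Z_G(\psi)$ for $Z_\gamma$. For $\SO_{2n}$ the sign of the Pfaffian does not matter, since an integral reflection changes it.
\item A bar denotes Galois conjugation on $\mfo_E[x]$ in the unitary case, and the involution $x\mapsto-x$ of $\mfo[x]$ otherwise.
\end{itemize}

\section{Stable orbital integral and reductions}\label{sec:red}

\subsection{Reductions}
In this subsection $G$ is unitary or $p$ is odd. We collect four standard facts.

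\textbf{(R1)} \textit{Reduction to characteristic zero.} The Chevalley morphism is smooth where the discriminant $\Delta$ of $\chi_\gamma$ is invertible. By Hensel's lemma, $\sog$ is the normalized number of points of the fiber modulo $\pi^j$, once $j$ exceeds a bound that depends only on the type of $G$ and on $\ord\Delta$. Every ring $\mfo/\pi^j$ is also a quotient of the ring of integers of a local field of characteristic zero. So it suffices to prove Theorems \ref{thm:C} and \ref{thm:D}(3) in characteristic zero.

\textbf{(R2)} \textit{Reduction to topologically nilpotent elements.} Over an unramified extension, the lattice splits according to the residues of the eigenvalues of $\gamma$. Let $G_1\subset G$ be the connected stabilizer of all summands. It is reductive over $\mfo$, and the fiber for $G$ is $G\times^{G_1}(\text{the fiber for }G_1)$. Since $\ad\gamma$ is invertible on $\mathfrak g/\mathfrak g_1$, the volume forms agree up to a unit. By Lang's theorem, $Z_\gamma$ is the same for $G$ and for $G_1$. The group $G_1$ is a product of unramified Weil restrictions of general linear and unitary groups, and of at most one symplectic or orthogonal group. In each factor $\gamma$ is topologically nilpotent after a central translation.

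\textbf{(R3)} \textit{Normalization and parabolic descent.} In characteristic zero, $Z_\gamma$ is $|D_G(\gamma)|^{1/2}$ times the classical stable orbital integral. Here $D_G$ is the Weyl discriminant, $G(\mfo)$ has volume $1$, and the measure on the centralizer depends only on that torus \cite[Proposition 3.29]{FLN}. In particular, if $\gamma$ lies in a Levi factor $M$ of a parabolic $\mfo$-subgroup, then $Z_\gamma$ is the same for $G$ and for $M$; see \cite[Lemma 13.3]{Kot} and \cite[Part 2]{CKL}. By (R1) the last assertion holds in every characteristic.

\textbf{(R4)} \textit{Continuity.} In characteristic zero the Chevalley morphism is flat, and its fibers are reduced with rational singularities \cite{Kos,Hes}. Such a morphism sends a smooth compactly supported measure to a measure with continuous density \cite{AA}. So $Z_G$ extends continuously to the whole Chevalley base.

\subsection{Adding a vector}
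Let $G$ be $\U_n$, $\Sp_{2n}$ or $\SO_{2n+1}$, and let $L$ be its lattice. Here $p=2$ is allowed for $\Sp_{2n}$. For $\SO_{2n+1}$ we scale the form so that it is a sum of squares. For $X\in\mathfrak g(\mfo)$ with characteristic polynomial $\chi$ and for $v\in L$, define a polynomial $b$ by
\[
(v,(x-X)^{-1}v)=b(x)/\chi(x).
\]
It has the following form, where $r\in\mfo[y]$ has degree $<n$:
\[
\left\{
\begin{array}{ll}
b=r(x)&\textit{for $\U_n$};\\
b=r(x^2)&\textit{for $\Sp_{2n}$};\\
b=s^2+x^2r(x^2)&\textit{for $\SO_{2n+1}$, where $s$ is the Pfaffian of $X$ bordered by $v$}.
\end{array}\right.
\]
Put $db=dr$ in the first two cases and $db=ds\,dr$ in the third. Let $S$ be $\mfo_E[x]/(\chi)$ in the unitary case and $\mfo[x]/(\chi)$ otherwise. For $b$ prime to $\chi$ define
\[
O(\chi,b)=\#\{\text{ideals $J$ of $S/bS$ with }\mathrm{Ann}(J)=\bar J\}.
\]
This number depends only on the finite ring $S/bS$ with its involution.

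\begin{lemma}\label{lem:vector}
Give the set of integral pairs $(X,v)$ with $\chi_X=\chi$ its natural measure, scaled to have total mass $Z_G(\psi)$. Its image under $(X,v)\mapsto r$, resp.\ $(s,r)$, is $O(\chi,b)\,db$. In particular $Z_G(\psi)=\int O(\chi,b)\,db$.
\end{lemma}
\begin{proof}
Let $\lambda(u)$ be the coefficient of $x^{-1}$ in the expansion of $u/\chi$ at infinity. Then $(u(X)v,u'(X)v)=\lambda(b\bar uu')$, and $S$ is self-dual for the pairing $\lambda(uu')$. Over the open $\mfo$-subscheme where $\Res(\chi,b)$ is invertible, the triple $(L,X,v)$ is therefore isomorphic to $(S,x,1)$ with the form $\lambda(b\bar uu')$. Hence the map from $(X,v)$ to $(\psi,r)$, resp.\ $(\psi,s,r)$, is a $G$-torsor there. So $dX\,dv=j\cdot dg\,d\psi\,db$ for an invertible function $j$ on this open subscheme.

Fix $X$. Outside the kernel that occurs for $\SO_{2n+1}$, replacing $v$ by $u(X)v$ multiplies $b$ by the norm $u\bar u$. On that kernel $s$ is linear. Thus $dv$ is a constant multiple of $db$ times an invariant form on the centralizer of $X$, and $j$ depends only on $\psi$. Taking $b=1$ shows that $j$ is invertible on $\mathbb A^n_\mfo$. So $j\in\mfo^\times$.

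The group $G(F)$ acts transitively on self-dual lattices. So the density at $b$ is the number of $S$-lattices that contain $1$ and are self-dual for $\lambda(b\bar uu')$. These lie between $S$ and $b^{-1}S$, and multiplication by $b$ identifies them with the ideals $J$.
\end{proof}

\section{Doubling and the upper bound}\label{sec:doubling}
We use the fundamental lemma in the following form. Over a $p$-adic field, with any $p$, the unit of the spherical Hecke algebra of an unramified group, possibly twisted, transfers to the unit for each unramified endoscopic datum. This follows from Ng\^o's theorem \cite{Ngo}; see \cite{Hal} for standard endoscopy and \cite{LMW,LW} for twisted endoscopy.

\begin{proposition}\label{prop:FL}
Let $char(F)=0$, and let $p$ be odd unless the groups are unitary. Let $\psi,\psi'$ be coprime, and suppose that they come from topologically nilpotent elements.
\begin{enumerate}
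\item Let $(H,G)$ be $(\U_n,\U_{2n})$, $(\SO_{2n+1},\SO_{4n+1})$, or $(\SO_{2n},\SO_{4n})$ with $\SO_{4n}$ split. Then
\[
Z_H(\psi)Z_H(\psi')=|Z^\eta_G(\psi\psi')|\leq Z_G(\psi\psi').
\]
Here $Z_G^\eta$ is obtained by weighting the conjugacy classes in the fiber by the endoscopic character $\eta=\pm1$ attached to $H\times H$.
\item We have $Z_{\Sp_{2n}}(\psi)=Z_{\SO_{2n+1}}(\psi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\theta\in\mfo_E$ with $\theta+\bar\theta=1$ in the unitary case, and take $\theta=\bar\theta=1/2$ otherwise. The Cayley transform $X\mapsto(1+\theta X)(1-\bar\theta X)^{-1}$ is an equivariant bijection from topologically nilpotent skew-adjoint operators to topologically unipotent isometries. It preserves integrality, centralizers and $|D_G|$.

(1) The group $H\times H$ is an unramified endoscopic group of $G$. On the stable class, the transfer factor is $|D_G/D_{H\times H}|^{1/2}\,\eta$ times a constant of absolute value $1$. The assertion follows from the fundamental lemma and (R3).

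(2) This is the nonstandard fundamental lemma. To have it for all odd $p$, we recall how it follows from the twisted one; compare \cite{BWW}. The twisted space of $\GL_{2n+1}$ consists of the nondegenerate bilinear forms, and its unit is the characteristic function of the unimodular ones. The forms that match our topologically unipotent element of the principal endoscopic group $\Sp_{2n}$ are $\beta(u,v)=Q(u,(1+X)v)$. Here $Q$ is symmetric, and $X\in\mathfrak{so}(Q)$ has characteristic polynomial $x\psi(x^2)$. The transfer factor is constant on this stable class.

If $\beta$ is unimodular on a lattice, then so is its transpose, and the lattice is stable under $(1-X)(1+X)^{-1}$. Since $p$ is odd, $\beta$ is thus unimodular exactly when $Q$ is unimodular and $X$ is integral. The twisted Weyl discriminant of $\beta$ has the same absolute value as $D_{\SO}(X)$. So the twisted fundamental lemma gives $Z_{\Sp_{2n}}(\psi)=c\,Z_{\SO_{2n+1}}(\psi)$, where the normalizing constant $c$ depends only on the centralizer.

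The constant is unchanged when $X$ is replaced by $\pi^jX$. Let $j\to\infty$. By (R4) the two integrals tend to their values at $\psi=y^n$. Both values are $(1-t)^{-n}$, by (R3) for the split torus. Hence $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By (R1) we may assume that $char(F)=0$. Both sides factor as in (R2). A general linear factor of $G_1$ gives two equal factors of $Z_{\widetilde\gamma}$, so it contributes equally to both sides. We may therefore assume that $\gamma$ is topologically nilpotent. By Proposition \ref{prop:FL}(2), we may also assume that the group is one of the groups $H$ of Proposition \ref{prop:FL}(1).

The doubled group $G$ has a Levi subgroup $M$, which is $\GL_n$ over $\mfo_E$ in the unitary case and $\GL_{2n}$ over $\mfo$ otherwise. An element of $\mathrm{Lie}(M)$ with characteristic polynomial $g$ has characteristic polynomial $g\bar g$ in $\mathfrak g$, up to a factor $x$. Let $g$ tend to $\chi_{\widetilde\gamma}$ through polynomials prime to $\bar g$. Then (R3) and (R4) give
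\begin{equation}\label{eq:double}
Z_G(\psi^2)=Z_{\widetilde\gamma}.
\end{equation}
On the other hand, letting $\psi'$ tend to $\psi$ in Proposition \ref{prop:FL}(1) gives $Z_H(\psi)^2\leq Z_G(\psi^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Let $T$ be a maximal torus of a Borel subgroup. We must show that $\max Z_\gamma=q^{\dim T}/\#T(\kappa)$. This number is $(1-t)^{-n}$ for a split group of rank $n$, and $(1-t^2)^{-n}$ for $\U_{2n}$. It is attained on $\mathrm{Lie}(T)$ by (R3), and it is an upper bound by Theorems \ref{thm:C} and \ref{thm:B}(2). For split $G$, Theorem \ref{thm:B}(2) makes the bound strict unless all eigenvalues lie in $F$. In that case $\gamma$ is stably conjugate to an element of $\mathrm{Lie}(T)$.
\end{proof}

\section{Application: the second leading term}\label{sec:second}
In the first three subsections we prove Theorem \ref{thm:D}. So $\psi\equiv y^n$ modulo $\pi$, and we put $R=\mfo[y]/(\psi)=\mfo[[y]]/(\psi)$.

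\subsection{The unitary case}
Written in terms of lattices as in \cite{Yun11}, the Jacquet--Rallis fundamental lemma says that
\[
O(\psi,b)=\sum_{I\ni b}(-1)^{\ell(R/I)},
\]
where $I$ runs over the ideals of $R$. It is proved for all $p$-adic fields in \cite[Theorem 1]{BP}. Both sides depend only on the finite ring $R/bR$, so it holds in every characteristic. Integrating over $b$ and using Lemma \ref{lem:vector}, we obtain the formula of \cite{CC}:
\begin{equation}\label{eq:unitary}
Z_{\U_n}(\psi)=\sum_I(-t)^{\ell(R/I)} .
\end{equation}
For $1\leq j\leq m$, the $q^{j-1}$ ideals $(y-c,\pi^j)$ with $c\in\pi\mfo/\pi^j\mfo$ contain $\psi$ and have colength $j$. Together with the unit ideal, these ideals contribute $1-et$ to \eqref{eq:unitary} and $1+mt$ to $\zeta(R)$. The remaining terms of \eqref{eq:unitary} have total absolute value $\zeta(R)-1-mt$. Theorem \ref{thm:B}(1) now gives Theorem \ref{thm:D}(1).

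\subsection{The lower bound for \texorpdfstring{$\mathfrak{sp}_{2n}$}{sp(2n)}}
Since $\psi(x^2)$ has multiplicity $m$, we have the following:
\begin{equation}\label{eq:initial}
\textit{$\pi^{-m}\psi(\pi^2y)$ is integral, and its reduction is nonzero of degree at most $m/2$.}
\end{equation}

We use Lemma \ref{lem:vector}, and we may take $r$ to be Haar distributed in $\mfo[[y]]$. The units $r$ have $O=1$ and contribute $1-t$. They correspond to the pairs $(X,v)$ in which $v$ generates $L$ over $\mfo[X]$. For each $X$, the proportion of such $v$ is at most $1-t$. Hence $Z_\gamma\geq1$.

Next consider the $r$ of Weierstrass degree one. They are of the form $(\text{unit})\cdot(y-a)$, and $a\in\pi\mfo$ has distribution $(1-t)\,da$. For them $S/bS=\mfo[x]/(x^2-a,\pi^k)$ with $k=\ord\psi(a)$. So $O(\chi,b)=O(x^2-a,\pi^k)$. In a symplectic plane, self-duality of a lattice is a condition on its volume alone. Thus $O(x^2-a,\pi^k)$ is the number of ideals of index $q^k$ in $\mfo[x]/(x^2-a)$. These are the $\pi^i(x-c,\pi^j)$ with $2i+j=k$ and $c^2\equiv a$ modulo $\pi^j$. Therefore
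\[
O(\chi,b)=1+\sum_{\substack{2\leq j\leq k\\ j\equiv k\ (2)}}N_j(a),\qquad N_j(a)=\#\{c\in\mfo/\pi^j\mfo\mid c^2\equiv a\}.
\]

For $j\geq2$, the measure $N_j(a)\,da$ on $\pi\mfo$ has mass $t$ and is supported on $\pi^2\mfo$. It gives mass at most $2t^2$ to each class modulo $\pi^3$. By \eqref{eq:initial}, it gives mass at least $t(1-mt)$ to the set where $k=m$. There are $\lfloor m/2\rfloor$ values of $j$ for $k=m$. Hence
\[
Z_\gamma\geq(1-t)\bigl(1+t+\lfloor m/2\rfloor t(1-mt)\bigr)\geq1+\lfloor m/2\rfloor t-m^2t^2 .
\]
This proves Theorem \ref{thm:D}(2).

\subsection{The upper bound for \texorpdfstring{$\mathfrak{sp}_{2n}$}{sp(2n)}}
Theorems \ref{thm:C} and \ref{thm:B}(1) give $Z_\gamma^2\leq Z_{\widetilde\gamma}\leq(1-t)^{-m}$. This is Theorem \ref{thm:D}(3) for even $m$. For odd $m$ we exhibit cancellation in $Z_G^\eta$.

Assume that $char(F)=0$, and let $G=\SO_{4n+1}$. Take $\psi'$ prime to $\psi$ and congruent to it modulo $\pi^{m+1}$. Put $\Psi=\psi\psi'$ and $\chi=x\Psi(x^2)$. In Lemma \ref{lem:vector} we have $b=\varphi(x^2)$ with $\varphi=s^2+yr(y)$. The conjugacy class of $X$ is determined by the class of $\varphi$ in $(F[y]/(\Psi))^\times$ modulo norms from $F[x]/(\Psi(x^2))$, and this quotient is the first Galois cohomology group of the centralizer. The endoscopic character is the norm residue character on the factors that belong to $\psi$. So, writing $F[y]/(\psi)=\prod K_i$ and using Hilbert symbols,
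\[
Z_G^\eta(\Psi)=\pm\int O(\chi,b)\,\eta(\varphi)\,ds\,dr,\qquad\eta(\varphi)=\prod_i(y,\varphi)_{K_i}.
\]

If $s$ is a unit, then $\varphi$ is the square of a unit of $\mfo[[y]]$. So $O=1$ and $\eta=1$ on a set of measure $1-t$.

Now let $s\in\pi\mfo$ be nonzero, and let $-r(0)$ be a nonsquare unit. By Weierstrass preparation,
\[
\varphi=s^2\,U(y)\,(1-y/a),\qquad U\in1+y\mfo[[y]],\qquad a\in-\frac{s^2}{r(0)}(1+\pi\mfo).
\]
Impose also that $\ord\psi(a)=m$, so that $\ord\Psi(a)=2m$. By \eqref{eq:initial}, these $(s,r)$ have measure at least $\frac12t(1-t)(1-mt)$. We claim that $O\geq1$ and $\eta=-1$ for them.

The ring $S_a=\mfo[x]/(x^2-a)$ is the order $\mfo+s\mfo_E$, whose conductor is $s\mfo_E$. We have $S/bS=S_a/(x\Psi(a))$. The ideal $J=s\pi^m\mfo_E$ satisfies $(x\Psi(a)S_a:J)=J=\bar J$. So $O\geq1$.

Next, $U$ is a square, and the Steinberg relation gives $(y/a,1-y/a)_{K_i}=1$. Since $F(\sqrt a)=E$ and $\ord a$ is even,
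\[
\eta(\varphi)=\prod_i(a,1-y/a)_{K_i}=\bigl(a,\psi(a)/a^n\bigr)_F=(-1)^m=-1 .
\]

Both signs thus occur with mass at least $\frac12t(1-t)(1-mt)$. Therefore
\[
|Z_G^\eta(\Psi)|\leq Z_G(\Psi)-t(1-t)(1-mt).
\]
Let $\psi'$ tend to $\psi$. Proposition \ref{prop:FL} and \eqref{eq:double} give Theorem \ref{thm:D}(3).

\subsection{Proof of Corollary \ref{cor:conj}}
Let $\gamma\in\gl_n(\mfo)$ be elliptic and topologically nilpotent, with $\ord\det\gamma=d$. Its Newton polygon is a segment, so $m=\min(n,d)$. By Theorem \ref{thm:B}(1),
\[
(1-t)Z_\gamma=1+(\min(n,d)-1)t+O(t^2).
\]
For $\chi_\gamma=x^n-\pi^{n+1}$ with $n\geq4$, the coefficient is $n-1$ and not $2$.

In Conjecture 1.13, parabolic descent writes $Z_\gamma$ as a product of general linear factors and of one factor $Z_{\gamma_0}$ with $\chi_{\gamma_0}$ irreducible. In the unitary case, (R2) makes $\gamma_0$ topologically nilpotent over an unramified extension of some degree $l$. In the symplectic case $\gamma_0$ is topologically nilpotent by hypothesis, and we put $l=1$. The conjecture asks that $Z_{\gamma_0}=1+O(q^{-l})$, and this follows from \eqref{eq:second}. \qed

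\end{document}
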